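# A short proof of the sharp endpoint estimate for Schrödinger groups on Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Duong, Li and Yan proved that $(I+L)^{-n/2}e^{itL}$ has norm $O((1+|t|)^{n/2})$ on $H^1_L$ whenever $L\ge 0$ is self-adjoint and satisfies Davies–Gaffney estimates on a doubling space of dimension $n$. We give a short proof of their full theorem. The operator acts on a square function one scale at a time, and the endpoint estimate reduces to a double geometric series. No result about the spaces $H^p_L$ or about spectral multipliers is assumed.

## 1. Introduction

Let $(X,d,\mu)$ be a metric space with a Borel measure, and put $V(x,r)=\mu(B(x,r))$. Assume that for some $n>0$,

$$0<V(x,\lambda r)\le C\lambda^nV(x,r)<\infty\qquad(x\in X,\ r>0,\ \lambda\ge1).\tag{D}$$

Let $L$ be a non-negative self-adjoint operator on $L^2(X)$ such that, for some $m\ge2$,

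$$\big\|1_{B(x,s)}e^{-s^mL}1_{B(y,s)}\big\|\le C\exp\big(-c\,(d(x,y)/s)^{m/(m-1)}\big)\qquad(x,y\in X,\ s>0).\tag{DG}$$

An operator norm without a subscript is the norm on $L^2(X)$.

For a function $G$ on $X\times(0,\infty)$, write $G_s=G(\cdot,s)$. The tent space $T^p$ is defined by

$$\|G\|_{T^p}=\|\mathcal AG\|_p,\qquad \mathcal AG(x)^2=\int_0^\infty\!\!\int_{B(x,s)}|G(y,s)|^2\,\frac{d\mu(y)}{V(y,s)}\frac{ds}s .$$

By Fubini's theorem, $T^2=L^2(d\mu\,ds/s)$. Replacing $V(y,s)$ by $V(x,s)$ gives an equivalent norm. As in [8], put

$$\|f\|_{H^p_L}=\big\|(s^mL)^ke^{-s^mL}f\big\|_{T^p},\qquad k=\begin{cases}1,&1\le p\le2,\\ \lfloor n/4\rfloor+1,&2<p<\infty,\end{cases}$$

and let $H^p_L$ be the completion of $\{f\in\overline{R(L)}:\|f\|_{H^p_L}<\infty\}$. (The definition in [8] is printed with $s^2L$. The scaling $s^mL$ is the one used in the proofs there.)

**Theorem.** *Assume (D) and (DG). Let $1\le p<\infty$, $\sigma=n|\frac1p-\frac12|$, $t\in\mathbb R$ and $W_t=(I+L)^{-\sigma}e^{itL}$. Then*

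$$\|W_tf\|_{p}+\|W_tf\|_{H^p_L}\le C(1+|t|)^\sigma\|f\|_{H^p_L}\qquad(1\le p\le2,\ f\in\overline{R(L)}),\tag{1}$$

$$\|W_tf\|_{H^p_L}\le C(1+|t|)^\sigma\|f\|_{p}\qquad(2<p<\infty,\ f\in L^2).\tag{2}$$

*The constant depends only on $p,n,m$ and the constants in (D) and (DG).*

The estimates extend to $H^p_L$ and $L^p$ by density. They contain all three assertions of [8, Theorem 1.1]. The main one is (1) with $p=1$.

### Previous work

For the Laplacian on $\mathbb R^n$ the theorem is due to Miyachi [18], and there the exponent is sharp. Under pointwise Gaussian bounds, Carron, Coulhon and Ouhabaz [6] obtained the $L^p$ estimate for exponents larger than $\sigma$. Chen, Duong, Li and Yan reached $\sigma$ for $1<p<\infty$ in [7], and then proved the theorem above in [8].

Later work goes in other directions. Under pointwise Gaussian bounds, Bui and Ly [5] treat $0<p\le1$, and Lin, Yang, Yang and Yuan [17] treat more general Hardy spaces. Bui, D'Ancona and Duong [4] treat fractional powers of $L$. Fan, Hong and Wang [14] prove a noncommutative version using high-cancellation BMO spaces, which recovers the $L^p$ estimate under Gaussian bounds. I know [4] and [5] only through their statements. The only proof I know of the theorem under (DG) alone, for all $m\geq 2$, is the one in [8].

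That proof uses the molecular decomposition of $H^1_L$, complex-time bounds from the Phragmén–Lindelöf theorem, and a Besov-type algebra of multipliers. It applies an iterated averaging identity to each molecule and estimates the resulting multiple sum in four separate regimes. For $p>1$ it also uses interpolation and duality of the spaces $H^p_L$, and a spectral multiplier theorem on $H^1_L$.

### What is new

The contribution of this note is the proof, which uses none of those tools. Put

$$\psi(\lambda)=\lambda e^{-\lambda},\qquad (Q_jf)_s=\psi(s^mL)^jf\quad(j\ge1).$$

Since functions of $L$ commute,

$$(Q_{j+K}W_tf)_s=\big[\psi(s^mL)^KW_t\big]\,(Q_jf)_s.\tag{3}$$

So there is no interaction between different scales to estimate. Let $a(s)=1+|t|s^{-m}$. Up to the factor $(1+|t|)^\sigma$, the operator in brackets has size $a(s)^{-\sigma}$ and spreads supports by about $s\,a(s)$ (Section 3). Every family with these two properties is bounded on $T^p$ (Lemma 1). This lemma is the whole endpoint argument, and it does not involve $L$.

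For $p=1$ everything is proved here from textbook facts. For $p>1$ we also quote interpolation and duality of tent spaces.

## 2. The endpoint lemma

The *box* over a ball $B$ of radius $r$ is $B\times(0,r)$. If $G$ is supported in this box, then $\mathcal AG$ vanishes outside $2B$. By Cauchy–Schwarz,

$$\|G\|_{T^1}\lesssim\mu(B)^{1/2}\|G\|_{T^2}.\tag{4}$$

An *atom* over $B$ is a function $A$ supported in the box with $\|A\|_{T^2}\le\mu(B)^{-1/2}$. Given $B$, we write $E_0=2B$ and $E_\nu=2^{\nu+1}B\setminus2^\nu B$ for $\nu\geq1$. Thus $d(E_\nu,B)\ge2^{\nu-1}r$ for $\nu\ge1$.

We use two standard facts, which go back to Coifman, Meyer and Stein [10] and require only (D).

**(T1) Atoms.** Let $Y^p$ denote either $T^p$ or $L^p(X)$, and let $S:T^2\to Y^2$ be bounded and linear. If $\|SA\|_{Y^1}\le M$ for all atoms $A$, then $\|SG\|_{Y^1}\lesssim M\|G\|_{T^1}$ for all $G\in T^1\cap T^2$. This is a form of the atomic decomposition [20]. The Appendix contains a proof.

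**(T2) Interpolation and duality** [2, Propositions 1.4 and 1.5, Theorem 2.1]. For $1\le p<\infty$, $T^p$ is a Banach space in which $T^p\cap T^2$ is dense. For $1<p<\infty$, the $T^2$ inner product identifies $(T^p)^*$ with $T^{p'}$. For $1<p<2$, we have $[T^2,T^1]_\theta=T^p$ with $\theta=2/p-1$.

From now on fix $N=\lfloor n/2\rfloor+1$ and $K=2N$.

**Lemma 1.** *Let $a:(0,\infty)\to[1,\infty)$ be continuous, with $a(s)\approx a(s')$ whenever $s\le s'\le2s$. Let $(U_s)_{s>0}$ be a norm-continuous family of operators on $L^2(X)$ such that, for all Borel sets $E,F$,*

$$\|1_EU_s1_F\|\lesssim\min\Big\{1,\Big(\frac{s\,a(s)}{d(E,F)}\Big)^N\Big\}.\tag{5}$$

*Then for $1\le p<\infty$, $\sigma=n|\frac1p-\frac12|$ and $G\in T^p\cap T^2$,*

$$\|a(s)^{-\sigma}U_sG_s\|_{T^p}\lesssim\|G\|_{T^p}.$$

*The constant depends on $a$ and $U$ only through the implicit constants in the hypotheses.*

*Proof.* Put $(S_zG)_s=a(s)^{-zn/2}U_sG_s$. For $\operatorname{Re}z\ge0$ these operators are uniformly bounded on $T^2$.

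Let $A$ be an atom over a ball $B$ of radius $r$. Then $S_1A$ vanishes for $s\ge r$, so $1_{E_\nu}S_1A$ is supported in the box over $2^{\nu+1}B$. By (4) and (D),

$$\|1_{E_\nu}S_1A\|_{T^1}\lesssim\sup_{0<s<r}\Big(\frac{2^\nu}{a(s)}\Big)^{n/2}\|1_{E_\nu}U_s1_B\|.$$

For $\nu=0$ this is $\lesssim1$. For $\nu\ge1$ and $2^{-j-1}r\le s<2^{-j}r$, put $u_{\nu j}=2^{\nu+j}/a(2^{-j}r)$. Then

$$\frac{2^\nu}{a(s)}\approx2^{-j}u_{\nu j},\qquad\frac{d(E_\nu,B)}{s\,a(s)}\gtrsim u_{\nu j}.$$

Use (5), and bound the supremum over $j\ge 0$ by the sum:

$$\|S_1A\|_{T^1}\lesssim1+\sum_{j\ge0}2^{-jn/2}\sum_{\nu\ge1}\min\big\{u_{\nu j}^{\,n/2},\,u_{\nu j}^{\,n/2-N}\big\}\lesssim1.\tag{6}$$

The inner sum is bounded uniformly in $j$, because $u_{\nu j}$ doubles when $\nu$ increases by one and $0<n/2<N$. By (T1), this proves the case $p=1$.

Since $|a(s)^{iy}|=1$ for real $y$, the operators $S_z$ are uniformly bounded on $T^1$ for $\operatorname{Re}z=1$. Complex interpolation bounds $S_{2/p-1}$ on $T^p$, which is the claim for $1<p\le2$. To justify this step, first restrict $S_z$ to $\varepsilon<s<1/\varepsilon$. It is then norm-analytic and bounded in the strip, on both $T^1$ and $T^2$. Now let $\varepsilon\to0$ by monotone convergence.

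The case $p>2$ follows by duality, since $U_s^*$ also satisfies (5). ∎

For $a\equiv1$, results of this kind are well known; see [16]. The lemma allows the spreading factor to vary with the scale at no extra cost. A similar effect occurs for the tangential maximal functions of Nagel and Stein [19].

## 3. The off-diagonal bound

We verify (5) by a classical method: write the operator as a function of the bounded operator $e^{-s^mL}$. The method goes back to Dixmier [13] and Hulanicki [15]; see also Alexopoulos [1]. The exponential weight is Davies's device [12].

**Lemma 2.** *If $g\in C^N(\mathbb R)$ is supported in $[0,1]$, $s>0$ and $D=d(E,F)/s>0$, then*

$$\|1_E\,g(e^{-s^mL})1_F\|\lesssim D^{-N}\|g^{(N)}\|_\infty .$$

*Proof.* Put $P=e^{-s^mL}$ and $\phi=\min\{D,d(\cdot,F)/s\}$. Choose a maximal $s$-separated set $\{x_\alpha\}$, and partition $X$ into Borel sets $X_\alpha\subset B(x_\alpha,s)$. With $d_{\alpha\beta}=d(x_\alpha,x_\beta)/s$, (DG) gives

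$$\|1_{X_\alpha}e^\phi Pe^{-\phi}1_{X_\beta}\|\lesssim\exp\big(d_{\alpha\beta}-c\,d_{\alpha\beta}^{\,m/(m-1)}\big)\lesssim e^{-d_{\alpha\beta}}.$$

By (D), $\#\{\beta:d_{\alpha\beta}\le\ell\}\lesssim\ell^n$ for $\ell\ge1$. Schur's test therefore gives $\|e^\phi Pe^{-\phi}\|\le C_0$, with $C_0$ independent of $s,E,F$. Since $\phi=D$ on $E$ and $\phi=0$ on $F$,

$$\|1_Ee^{i\xi P}1_F\|\le e^{-D}\big\|\exp(i\xi\,e^\phi Pe^{-\phi})\big\|\le e^{C_0|\xi|-D}\qquad(\xi\in\mathbb R).\tag{7}$$

Fix a Schwartz function $\eta$ such that $\widehat\eta$ is supported in $[-1,1]$ and equals $1$ near $0$. Put $R=D/(2C_0)$ and $g_R=g*R\eta(R\,\cdot)$. The function $\eta$ has integral $1$ and vanishing higher moments, so Taylor's formula gives

$$\|(g-g_R)(P)\|\le\|g-g_R\|_\infty\lesssim R^{-N}\|g^{(N)}\|_\infty .$$

By Fourier inversion and (7),

$$\|1_E\,g_R(P)1_F\|\lesssim\int_{-R}^R|\widehat g(\xi)|\,e^{C_0|\xi|-D}\,d\xi\lesssim De^{-D/2}\|g\|_\infty\lesssim D^{-N}\|g^{(N)}\|_\infty .$$

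Adding the two bounds proves the lemma. ∎

**Lemma 3.** *Let $0\le\sigma\le n/2$, $t\in\mathbb R$ and $a(s)=1+|t|s^{-m}$. Then*

$$U_s=(1+|t|)^{-\sigma}a(s)^\sigma\,\psi(s^mL)^K(I+L)^{-\sigma}e^{itL}$$

*satisfies (5), uniformly in $t$.*

*Proof.* Fix $s$. Put $\tau=|t|s^{-m}$, $a=1+\tau$ and

$$\Phi(\lambda)=(1+|t|)^{-\sigma}(1+s^{-m}\lambda)^{-\sigma}e^{its^{-m}\lambda}.$$

Then $U_s=g(e^{-s^mL})$, where $g(e^{-\lambda})=a^\sigma\psi(\lambda)^K\Phi(\lambda)$ for $\lambda>0$, and $g=0$ outside $(0,1)$.

Write $\lambda_*=\min\{1,\lambda\}$. We have

$$1+\tau\lambda\le(1+|t|)(1+s^{-m}\lambda),\qquad a\lambda_*\le1+\tau\lambda\le a\lambda/\lambda_* .$$

Hence, for $0\le l\le N$,

$$|\Phi^{(l)}(\lambda)|\lesssim\lambda^{-l}(1+\tau\lambda)^{l-\sigma}\le a^{l-\sigma}\lambda_*^{-l-\sigma},\qquad|(\psi^K)^{(l)}(\lambda)|\lesssim\lambda_*^{-l}\psi(\lambda)^K .$$

If $u=e^{-\lambda}$, then $d/du=-e^\lambda\,d/d\lambda$. By the Leibniz rule,

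$$|g^{(l)}(e^{-\lambda})|\lesssim a^l\cdot e^{l\lambda}\lambda_*^{-l-\sigma}\psi(\lambda)^K .$$

Because $K>N+\sigma$, the factor multiplying $a^l$ is bounded and tends to $0$ as $\lambda\to0$ and as $\lambda\to\infty$. So $g\in C^N(\mathbb R)$, with $\|g\|_\infty\lesssim1$ and $\|g^{(N)}\|_\infty\lesssim a^N$. The spectral theorem and Lemma 2 now give (5). ∎

## 4. Two standard facts about square functions

The next lemma does not involve the Schrödinger group. It belongs to the basic theory of $H^p_L$ (compare [3, 11]), and we prove it to keep the argument complete. By the spectral theorem, each $Q_j:L^2\to T^2$ is bounded.

**Lemma 4.** *Let $f\in L^2(X)$ and $1\le p<\infty$.*

*(a) $\|f\|_{H^p_L}\lesssim_J\|Q_Jf\|_{T^p}$ for every integer $J>k$.*

*(b) If $p\le2$ and $f\in\overline{R(L)}$, then $\|f\|_p\lesssim\|f\|_{H^p_L}$. If $p>2$, then $\|Q_Kf\|_{T^p}\lesssim\|f\|_p$.*

*Proof.* (a) The dilation $(\delta_bG)_s=G_{bs}$ is unitary on $T^2$, with adjoint $\delta_{1/b}$. It maps an atom over $B$ to a function supported in the box over $\max\{1,1/b\}B$. By (4), (T1) and (T2), its norm on $T^p$ is $\lesssim\max\{1,b^{-n/2}\}$ for $p\le2$, and $\lesssim\max\{1,b^{n/2}\}$ for $p>2$.

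The Gamma integral gives

$$\lambda^ke^{-\lambda}=c_{J,k}\int_{1/J}^\infty(v-1/J)^{J-k-1}v^{-J}\,\psi(v\lambda)^J\,dv .$$

Substitute $s^mL$ for $\lambda$ and apply Minkowski's inequality:

$$\|f\|_{H^p_L}\lesssim\int_{1/J}^\infty v^{-k-1}\|\delta_{v^{1/m}}Q_Jf\|_{T^p}\,dv\lesssim\|Q_Jf\|_{T^p}.$$

For $p>2$ the last step uses $k>n/4\ge n/(2m)$.

(b) Let $A$ be an atom over a ball $B$ of radius $r$. Then $Q_K^*A=\int_0^r\psi(s^mL)^KA_s\,ds/s$. For $\nu\ge1$, Lemma 3 with $t=\sigma=0$ and Cauchy–Schwarz give

$$\|Q_K^*A\|_{L^2(E_\nu)}\lesssim\int_0^r\Big(\frac s{2^\nu r}\Big)^N\|A_s\|_2\,\frac{ds}s\lesssim2^{-\nu N}\mu(B)^{-1/2}.$$

The final bound also holds for $\nu=0$, since $Q_K^*:T^2\to L^2$ is bounded. Hence $\|Q_K^*A\|_1\lesssim\sum_{\nu\ge0}2^{\nu(n/2-N)}\lesssim1$. By (T1) and (T2), $Q_K^*:T^p\to L^p$ is bounded for $1\le p\le2$.

For $f\in\overline{R(L)}$, the spectral theorem gives $Q_K^*Q_1f=cf$, where $c=\int_0^\infty\psi(s^m)^{K+1}\,ds/s>0$. This proves the first claim. The second follows by duality. ∎

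## 5. Proof of the theorem

Let $a$ and $U_s$ be as in Lemma 3. For $s\le s'\le2s$ we have $a(s')\le a(s)\le2^ma(s')$, so Lemma 1 applies uniformly in $t$. Identity (3) reads

$$(Q_{j+K}W_tf)_s=(1+|t|)^\sigma\,a(s)^{-\sigma}U_s(Q_jf)_s .$$

Let $j\in\{1,K\}$, so that $j+K>k$. Lemma 4(a) and Lemma 1 give

$$\|W_tf\|_{H^p_L}\lesssim\|Q_{j+K}W_tf\|_{T^p}\lesssim(1+|t|)^\sigma\|Q_jf\|_{T^p}.$$

For $1\le p\le2$, take $j=1$. Then $\|Q_1f\|_{T^p}=\|f\|_{H^p_L}$. Since $W_t$ preserves $\overline{R(L)}$, Lemma 4(b) also gives $\|W_tf\|_p\lesssim\|W_tf\|_{H^p_L}$. This proves (1).

For $p>2$, take $j=K$ and apply Lemma 4(b). This proves (2). ∎

## Appendix: proof of (T1)

The weight below is in the spirit of the factorization of Cohn and Verbitsky [9].

By Fatou's lemma, the $Y^1$ norm is lower semicontinuous under convergence in $Y^2$. So we may assume that $G_s=0$ for $s$ larger than some $s_0$. For the same reason, it suffices to write $G$ as a $T^2$-convergent sum of multiples of atoms whose coefficients have sum $\lesssim\|G\|_{T^1}$.

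Let $h=(\mathcal AG)^{1/2}\in L^2(X)$, and let $w(y,s)$ be the mean of $h$ over $B(y,s)$. By Jensen's inequality and Fubini's theorem, with the convention $0\cdot\infty=0$,

$$\iint|G|^2w^{-2}\,d\mu\,\frac{ds}s\le\int_X(\mathcal AG)^2h^{-2}\,d\mu=\|G\|_{T^1}.$$

In particular, $G=0$ almost everywhere on $\{w=0\}$.

For $j\in\mathbb Z$, let $\Omega_j=\{(y,s):s\le s_0,\ 2^j<w(y,s)\le2^{j+1}\}$. The balls $B(y,s)$ with $(y,s)\in\Omega_j$ lie in $\{\mathcal Mh>2^j\}$, where $\mathcal M$ is the uncentred Hardy–Littlewood maximal operator. Vitali's lemma selects countably many disjoint balls $B_{j\alpha}$ among them, such that each $B(y,s)$ meets a selected ball of radius at least $s/2$. Thus the boxes over the balls $3B_{j\alpha}$ cover $\Omega_j$.

Split $G$ accordingly into disjointly supported pieces $G_{j\alpha}$, each supported in $\Omega_j$ and in the box over $3B_{j\alpha}$. Their sum converges to $G$ in $T^2$. Each piece is $\lambda_{j\alpha}=\mu(3B_{j\alpha})^{1/2}\|G_{j\alpha}\|_{T^2}$ times an atom. By Cauchy–Schwarz and the maximal theorem,

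$$\Big(\sum_{j,\alpha}\lambda_{j\alpha}\Big)^2\le\sum_{j,\alpha}4^j\mu(3B_{j\alpha})\sum_{j,\alpha}4^{-j}\|G_{j\alpha}\|_{T^2}^2\lesssim\|\mathcal Mh\|_2^2\,\|G\|_{T^1}\lesssim\|G\|_{T^1}^2 .\qquad∎$$
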